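\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbb V}
\newcommand{\bM}{\mathbb M}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bz}{\mathbf z}
\newcommand{\bmm}{\mathbf m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The stable range of fusion products}
\author{Claude}
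\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fusion products of an arbitrary number of simple modules for an arbitrary finite--dimensional complex simple Lie algebra. In an explicit range of degrees we prove that such a product does not depend on the fusion parameters, give generators and relations for it, and compute its graded character. This proves the Feigin--Loktev conjecture and the conjecture of Chari, Fourier and Sagaki on truncated Weyl modules in that range. For highest weights with a common support the range is given by the Gale--Ryser inequalities and grows linearly with the number of factors. Outside type $\tt G_2$ it cannot be enlarged in general.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lie g$ be a finite--dimensional complex simple Lie algebra and let $\lie g[t]=\lie g\otimes\C[t]$. Fix non--zero dominant weights $\bl=(\lambda_1,\dots,\lambda_N)$, $N\geq 2$, and distinct complex numbers $\bz=(z_1,\dots,z_N)$. Evaluation at the points $z_j$ makes $V(\lambda_1)\otimes\cdots\otimes V(\lambda_N)$ a cyclic $\lie g[t]$--module, filtered by the degree in $t$. Feigin and Loktev \cite{FL} introduced the associated graded module
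$$V_{\bz}(\bl)=V(\lambda_1)*\cdots*V(\lambda_N),$$
the fusion product, and conjectured that it does not depend on $\bz$. A conjecture of Chari, Fourier and Sagaki, recorded in \cite[Section 4.1]{KL}, predicts that for the most balanced way of writing $\sigma=\lambda_1+\cdots+\lambda_N$ the fusion product is the truncated Weyl module $W(\sigma,N)$.

Independence of the parameters is known for $\lie{sl}_2$ \cite{CV,FF}, and for fusion products of Weyl, Demazure and Kirillov--Reshetikhin modules \cite{AK,CL,CV,FoL,Na}; see \cite{KM} for a recent account. Partial results on truncated Weyl modules are in \cite{FMM}. For two factors there are presentations in rank two \cite{BK}. The related Schur positivity conjecture of \cite{CFS} is a theorem of Speyer \cite{Sp} in type $\tt A$, with a graded form in \cite{Fo} and an affine form in \cite{Fei}. These results all restrict the type, the number of factors or the shape of the highest weights. Kus and Littelmann \cite{KL} state a theorem in all types for products of nearly equal factors. We do not use it. Its proof checks the leading terms of the defining relations of a Demazure module, and we could not verify that these generate the associated graded ideal.

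Here the Lie algebra and the number of factors are arbitrary, and we restrict the degree instead. Let $\sigma=\sum_j\lambda_j$, and for a positive root $\alpha$ put
$$N_\alpha=\#\{j\mid \lambda_j(\alpha^\vee)>0\}.$$
Let $W(\bl)$ be the quotient of the local Weyl module $W_{\rm loc}(\sigma)$ by the relations $(x_{-\alpha}\otimes t^{N_\alpha})w=0$, where $w$ is the generator. This module does not involve $\bz$, and there is a graded surjection
$$\pi:W(\bl)\longrightarrow V_{\bz}(\bl).$$
If the $\lambda_j$ have the same support, then $W(\bl)=W(\sigma,N)$. We say that $\bl$ is \emph{stable up to degree $d$} if the following two statements hold for every $\bz$.
\begin{enumerate}
\item The map $\pi$ is an isomorphism in all degrees $k\leq d$.
\item Modulo $q^{d+1}$, the graded character of $V_{\bz}(\bl)$ is
\begin{equation}\label{char}
\sum_{y\in \mathcal W}y\Bigg(e^{\sigma}\prod_{\alpha\in R^+}\frac{1}{1-e^{-\alpha}}\prod_{a=1}^{N_\alpha-1}\frac1{1-q^ae^{-\alpha}}\Bigg),
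\end{equation}
where $\mathcal W$ is the Weyl group.
\end{enumerate}
In that case the quotient of $V_{\bz}(\bl)$ by its components of degree greater than $d$ is independent of $\bz$ as a graded $\lie g[t]$--module.

For non--negative integers $\bmm=(m_1,\dots,m_N)$, let $D(\bmm)$ be the largest $d\geq0$ such that
\begin{equation}\label{GR}
\min\{d+r,\,rN\}\leq\sum_{j=1}^N\min\{m_j,r\}\qquad\text{for }1\leq r\leq d.
\end{equation}
One has $D(\bmm)\geq\lfloor Nm/2\rfloor$ for $m=\min_jm_j$, with equality if all $m_j$ are equal. Our main result is the following.

\begin{thmA}
Suppose that $\lambda_1,\dots,\lambda_N$ have the same support $S$. Let $c=2$ if $\lie g$ is of type $\tt G_2$ and $S$ contains the short simple root, and let $c=1$ otherwise. Put
$$m_j=\min_{i\in S}\lfloor\lambda_j(\alpha_i^\vee)/c\rfloor.$$
Then $\bl$ is stable up to degree $D(\bmm)$.
\end{thmA}

For example, if $\lie g$ is not of type $\tt G_2$ and $\lambda$ is any non--zero dominant weight, then $V(\lambda)^{*N}$ is isomorphic to $W(N\lambda,N)$ in all degrees up to $N/2$. For $c=1$ the bound $D(\bmm)$ cannot be improved in general (Section~\ref{sharp}). Our second result puts no condition on the supports. Write the highest root as $\theta=\sum_i\theta_i\alpha_i$.

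\begin{thmB}
Suppose that for all $i$ and $j$ either $\lambda_j(\alpha_i^\vee)=0$ or $\lambda_j(\alpha_i^\vee)\geq d\,\theta_i$. Then $\bl$ is stable up to degree $d$.
\end{thmB}

These theorems fall short of the two conjectures, which concern all degrees. We make no claim that the conjectures hold outside the stable range. Nor do we settle the Schur positivity conjecture in the exceptional types; we obtain only a graded form of it in the stable range (Section~\ref{appl}).

The proof of Theorem A constructs linear forms on the tensor product that have prescribed order along arcs. Reading the fusion filtration through orders of vanishing is not new: for two factors it goes back to Wahl's Gaussian maps \cite{Wa}, and we refer also to \cite{Du,Ha}. The case $N=2$, $d=1$ of Theorem A is essentially Kumar's theorem on Wahl's conjecture \cite{Ku}, which is our main input. We pass from it to higher degrees and more factors by taking divided differences of Kumar's sections and multiplying them. The Gale--Ryser theorem tells us how to distribute such a product among the tensor factors.

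Section~\ref{s2} fixes the notation and reduces both theorems to the injectivity of one map. Theorem A is proved in Section~\ref{s3}. Section~\ref{s4} contains the proof of Theorem B, the applications to truncated Weyl modules and the discussion of sharpness.

\section{Preliminaries}\label{s2}

\subsection{}\label{s21}
Fix a triangular decomposition $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$, with positive roots $R^+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $f_\alpha=x_{-\alpha}$ be a root vector of weight $-\alpha$. For a dominant weight $\lambda$ let $v_\lambda$ be a highest weight vector of $V(\lambda)$, and put $\supp\lambda=\{i\mid\lambda(\alpha_i^\vee)>0\}$.

Throughout, $S=\supp\sigma$. Let $R_S^+$ be the set of positive roots involving some $\alpha_i$ with $i\in S$, and let $\lie u$ be the span of the $f_\alpha$ with $\alpha\in R_S^+$. Let $\lie l\supset\lie h$ be the Levi subalgebra whose simple roots are the $\alpha_i$ with $i\notin S$. We write $V_{\lie l}(\nu)$ for its simple module of highest weight $\nu$. The weight $\sigma$ defines a one--dimensional $\lie l$--module $\C_\sigma$.

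For a $\lie g$--module $M$ put $M_{\lie u}=M/\lie uM$. This functor is exact on finite--dimensional modules and sends $V(\nu)$ to $V_{\lie l}(\nu)$. Hence a map of finite--dimensional $\lie g$--modules is an isomorphism if and only if it induces an isomorphism on $\lie u$--coinvariants. Moreover
\begin{equation}\label{mult}
[M:V(\nu)]=[M_{\lie u}:V_{\lie l}(\nu)],\qquad
\ch M=\sum_{y\in\mathcal W}y\Big(\frac{\ch M_{\lie u}}{\prod_{\alpha\in R^+}(1-e^{-\alpha})}\Big).
\end{equation}
The second formula follows from Weyl's character formula for $\lie l$ and for $\lie g$.

\subsection{}\label{s22}
Let $\bV=V(\lambda_1)\otimes\cdots\otimes V(\lambda_N)$ and $v=v_{\lambda_1}\otimes\cdots\otimes v_{\lambda_N}$. The element $x\otimes p(t)$ acts on $\bV$ by $\sum_jp(z_j)x^{(j)}$, where $x^{(j)}$ denotes the action on the $j$--th factor. Put
$$F_k=\sum_{s\leq k}\bU(\lie g[t])[s]\,v,\qquad F_{-1}=0,$$
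so that $V_{\bz}(\bl)[k]=F_k/F_{k-1}$. We denote the image of $v$ in $V_{\bz}(\bl)$ by $\bar v$.

The local Weyl module $W_{\rm loc}(\sigma)$ is the finite--dimensional graded module generated by $w$ with the relations
$$\lie n^+[t]w=0,\qquad (h\otimes t^s)w=\delta_{s,0}\,\sigma(h)w\quad(h\in\lie h),\qquad f_{\alpha_i}^{\sigma(\alpha_i^\vee)+1}w=0.$$
Its quotient by the submodule $(\lie g\otimes t^N\C[t])W_{\rm loc}(\sigma)$ is $W(\sigma,N)$.

The relation $(f_\alpha\otimes t^a)w=0$ implies $(f_\alpha\otimes t^b)w=0$ for all $b\geq a$, as one sees by applying $\lie h\otimes t^{b-a}$. Also $f_\alpha w=0$ for $\alpha\notin R_S^+$. If all $\lambda_j$ have support $S$, then $N_\alpha=N$ on $R_S^+$ and $N_\alpha=0$ elsewhere, so $W(\bl)=W(\sigma,N)$.

In general put
$$P_\alpha(t)=\prod_{j:\,\lambda_j(\alpha^\vee)>0}(t-z_j).$$
Since $f_\alpha\otimes P_\alpha(t)$ kills $v$, the element $f_\alpha\otimes t^{N_\alpha}$ kills $\bar v$. The vector $\bar v$ also satisfies the relations of $W_{\rm loc}(\sigma)$. This gives the surjection $\pi$.

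\subsection{}\label{s23}
Let
$$\lie m=\operatorname{span}\{f_\alpha\otimes t^a\mid\alpha\in R_S^+,\ 1\leq a<N_\alpha\}.$$
The number $N_\alpha$ depends only on which $\alpha_i$ with $i\in S$ occur in $\alpha$. Hence $\lie m$ is a graded $\lie l$--submodule of $\lie g[t]$. We grade $\Sym(\lie m)$ by the degree in $t$ and write $\sym$ for the symmetrization map into $\bU(\lie g[t])$. Consider the $\lie l$--linear map
$$\iota_k:\Sym(\lie m)[k]\otimes\C_\sigma\longrightarrow\big(V_{\bz}(\bl)[k]\big)_{\lie u},\qquad b\otimes1\longmapsto\sym(b)\bar v .$$

\begin{prop}
The map $\iota_k$ is surjective for every $k$. If $\iota_0,\dots,\iota_d$ are injective for every $\bz$, then $\bl$ is stable up to degree $d$, and for $k\leq d$ and dominant $\nu$ we have
\begin{equation}\label{graded}
\big[V_{\bz}(\bl)[k]:V(\nu)\big]=\big[\Sym(\lie m)[k]\otimes\C_\sigma:V_{\lie l}(\nu)\big].
\end{equation}
\end{prop}

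\begin{proof}
We have $\lie g[t]=\lie u\oplus\lie m\oplus\lie q$, where $\lie q$ is spanned by $\lie n^+[t]$, $\lie h[t]$ and the elements $f_\alpha\otimes t^a$ with $a\geq N_\alpha$. In $W(\bl)$ we have $\lie qw\subset\C w$. By the Poincar\'e--Birkhoff--Witt theorem,
$$W(\bl)[k]=\bU(\lie u)\,\sym\big(\Sym(\lie m)[k]\big)\,w.$$
Thus $\iota_k$ is a composite of two surjections
$$\Sym(\lie m)[k]\otimes\C_\sigma\longrightarrow\big(W(\bl)[k]\big)_{\lie u}\longrightarrow\big(V_{\bz}(\bl)[k]\big)_{\lie u}.$$
If $\iota_k$ is injective, both are bijective. By Section~\ref{s21}, $\pi$ is then an isomorphism in degree $k$. Formulas \eqref{graded} and \eqref{char} follow from \eqref{mult}.
\end{proof}

Surjectivity of the maps $\iota_k$ gives, by induction on $k$,
\begin{equation}\label{span}
F_k=\lie uF_k+\sum_{s\leq k}\sym\big(\Sym(\lie m)[s]\big)v .
\end{equation}

\section{Gaussian maps and divided differences}\label{s3}

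In this section all $\lambda_j$ have support $S$, so that $\lie m=\bigoplus_{a=1}^{N-1}\lie u\otimes t^a$. We prove that $\iota_k$ is injective for $k\leq D(\bmm)$ by constructing enough linear forms on its target.

\subsection{}\label{s31}
Let $G$ be the simply connected group of $\lie g$, let $P$ be the parabolic subgroup with Lie algebra $\lie l+\lie n^+$, and let $U=\exp\lie u$. Suppose that $\lambda$ is dominant and $\supp\lambda\subset S$. Then $V(\lambda)=\bU(\lie u)v_\lambda$, so the matrix coefficients $u\mapsto\xi(uv_\lambda)$ identify $V(\lambda)^*$ with a subspace $A_\lambda\subset\C[U]$. We have
$$1\in A_\lambda,\qquad A_\lambda A_\mu\subset A_{\lambda+\mu},$$
the inclusion coming from $V(\lambda+\mu)\subset V(\lambda)\otimes V(\mu)$. In particular $A_\lambda\subset A_{\lambda+\mu}$. In this way
$$\bV^*=A_{\lambda_1}\otimes\cdots\otimes A_{\lambda_N}\subset\C[U^N].$$
We call a function on $U^N$ \emph{invariant} if it is unchanged by simultaneous left translation of its arguments. The invariant elements of $\bV^*$ are the linear forms that vanish on $\lie u\bV$.

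Write an element of $\lie m$ as $x(t)=\sum_{a=1}^{N-1}x_at^a$ with $x_a\in\lie u$. We grade $\C[\lie m]$ by giving the coordinates of $x_a$ degree $a$. For $\Phi\in\C[U^N]$ define $\Phi^\flat\in\C[\lie m]$ by
$$\Phi^\flat(x)=\Phi\big(\exp x(z_1),\dots,\exp x(z_N)\big).$$
The map $\Phi\mapsto\Phi^\flat$ is an algebra homomorphism.

\begin{lem}
Suppose that every homogeneous element of degree $k$ in $\C[\lie m]$ is a linear combination of polynomials $p$ with the following property: there is an invariant $\Phi\in\bV^*$ such that $\Phi^\flat=p+(\text{terms of degree}>k)$. Then $\iota_k$ is injective.
\end{lem}

\begin{proof}
Pair $\C[\lie m]$ with $\Sym(\lie m)$ by $\langle p,e^x\rangle=p(x)$. This pairing is perfect in each degree. For $\Phi\in\bV^*$ we have $\Phi^\flat(x)=\Phi(\exp(x)v)$, and therefore
$$\langle\Phi^\flat,b\rangle=\Phi(\sym(b)v)\qquad\text{for }b\in\Sym(\lie m).$$
Let $\Phi$ and $p$ be as in the statement. By \eqref{span}, $\Phi$ vanishes on $F_{k-1}$. Being invariant, it also vanishes on $\lie uF_k$. So it induces a linear form on $(V_{\bz}(\bl)[k])_{\lie u}$, and the pull--back of this form by $\iota_k$ is $p$. Hence the transpose of $\iota_k$ is surjective.
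\end{proof}

\subsection{}\label{s32}
We use the following theorem of Kumar \cite{Ku}, conjectured by Wahl \cite{Wa}.

\begin{thm}
Let $\mathcal L$ and $\mathcal M$ be ample line bundles on $X=G/P$, and let $\mathcal I$ be the ideal sheaf of the diagonal in $X\times X$. Then the Gaussian map
$$H^0\big(X\times X,\,\mathcal I\otimes(\mathcal L\boxtimes\mathcal M)\big)\longrightarrow H^0\big(X,\,\Omega^1_X\otimes\mathcal L\otimes\mathcal M\big),$$
induced by $\mathcal I\to\mathcal I/\mathcal I^2=\Omega_X^1$, is surjective.
\end{thm}

Put $\kappa=c\sum_{i\in S}\omega_i$, with $c$ as in Theorem A.

\begin{lem}
For every $\eta\in\lie u^*$ there is $\varphi_\eta\in\C[U]$ such that $\varphi_\eta(1)=0$, the differential of $\varphi_\eta$ at $1$ is $\eta$, and the function $(u,u')\mapsto\varphi_\eta(u^{-1}u')$ belongs to $A_\kappa\otimes A_\kappa$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the ample line bundle with $H^0(X,\mathcal L)=V(\kappa)^*$, and let $\mathcal E=\Omega_X^1\otimes\mathcal L^2$. The fibre of $\mathcal E$ at the base point is $(\lie u\otimes\C_{2\kappa})^*$ as an $\lie l$--module. Its composition factors as a $P$--module are the $V_{\lie l}(2\kappa-\beta)^*$, where $-\beta$ runs over the highest weights of the simple $\lie l$--summands of $\lie u$.

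Each weight $2\kappa-\beta$ is dominant. Indeed it is dominant for $\lie l$, and $\beta(\alpha_i^\vee)\leq2c$ for $i\in S$. By the Borel--Weil--Bott theorem the bundles associated with these composition factors have no higher cohomology, and
$$H^0(X,\mathcal E)\cong\bigoplus_\beta V(2\kappa-\beta)^*.$$
It follows that
$$\dim H^0(X,\mathcal E)^U=\sum_\beta\dim V_{\lie l}(2\kappa-\beta)=\dim\lie u.$$
The $U$--orbit of the base point is open, so a $U$--invariant section is determined by its value there. Hence evaluation at the base point maps $H^0(X,\mathcal E)^U$ isomorphically onto the fibre.

By Kumar's theorem and complete reducibility, each $U$--invariant section of $\mathcal E$ is the image of a $U$--invariant section of $\mathcal I\otimes(\mathcal L\boxtimes\mathcal L)$. On $U\times U$ the latter is an invariant element of $A_\kappa\otimes A_\kappa$ that vanishes on the diagonal. It therefore has the form $\varphi(u^{-1}u')$ with $\varphi(1)=0$. Its image under the Gaussian map, evaluated at the base point, is the differential of $\varphi$ at $1$, up to a fixed sign.
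\end{proof}

\subsection{}\label{s33}
Fix a basis $\mathcal B$ of $\lie u^*$ and a function $\varphi_\eta$ for each $\eta\in\mathcal B$. For $1\leq a\leq N-1$ let $p_{\eta,a}\in\C[\lie m]$ be the coefficient of $t^a$ in $\varphi_\eta(\exp x(t))$. It is homogeneous of degree $a$, and
$$p_{\eta,a}=\eta(x_a)+(\text{a polynomial in }x_1,\dots,x_{a-1}).$$
Hence the $p_{\eta,a}$ freely generate the algebra $\C[\lie m]$.

Let $J\subset\{1,\dots,N\}$ have $a+1$ elements, and choose $j_0\in J$. We define a function on $U^N$ by the divided difference
$$\Psi_{\eta,J}(u_1,\dots,u_N)=\sum_{j\in J}\frac{\varphi_\eta(u_{j_0}^{-1}u_j)}{\prod_{l\in J\setminus\{j\}}(z_j-z_l)} .$$

\begin{lem}
The function $\Psi_{\eta,J}$ is invariant. It lies in the tensor product that has the factor $A_\kappa$ in the positions $j\in J$ and the constants in all other positions. Moreover
$$\Psi_{\eta,J}^\flat=p_{\eta,a}+(\text{terms of degree}>a).$$
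\end{lem}

\begin{proof}
Invariance is clear. The summand with $j=j_0$ is zero. Every other summand lies in $A_\kappa\otimes A_\kappa$ as a function of $(u_{j_0},u_j)$ and is constant in the remaining variables. Since $1\in A_\kappa$, the second assertion follows.

For the last assertion expand the polynomial
$$\varphi_\eta\big(\exp(-x(s))\exp x(t)\big)=\sum_{b,n\geq0}g_{b,n}(x)\,s^bt^n .$$
Rescaling $s$ and $t$ by $\zeta$ has the same effect as replacing each $x_i$ by $\zeta^ix_i$. So $g_{b,n}$ is homogeneous of degree $b+n$. Since $x(0)=0$, we have $g_{0,a}=p_{\eta,a}$. By Lagrange interpolation the number
$$e_n=\sum_{j\in J}\frac{z_j^n}{\prod_{l\in J\setminus\{j\}}(z_j-z_l)}$$
is $0$ for $n<a$ and $1$ for $n=a$. Therefore
$$\Psi_{\eta,J}^\flat=\sum_{b\geq0,\ n\geq a}z_{j_0}^b\,e_n\,g_{b,n}.$$
The term with $(b,n)=(0,a)$ is $p_{\eta,a}$, and all others have larger degree.
\end{proof}

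The leading term of $\Psi_{\eta,J}^\flat$ depends neither on $\bz$ nor on the choice of the set $J$ of size $a+1$. We now use the freedom in $J$.

\subsection{}\label{s34}
We recall the Gale--Ryser theorem \cite{Ga,Ry}. Let $n_1\geq\cdots\geq n_\ell$ and $m_1,\dots,m_N$ be non--negative integers. There are subsets $J_1,\dots,J_\ell\subset\{1,\dots,N\}$ with $|J_s|=n_s$, such that each $j$ lies in at most $m_j$ of them, if and only if
$$n_1+\cdots+n_r\leq\sum_j\min\{m_j,r\}\qquad\text{for }1\leq r\leq\ell.$$

\begin{proof}[Proof of Theorem A]
Let $k\leq d=D(\bmm)$. The space $\C[\lie m][k]$ is spanned by the monomials
$$p=p_{\eta_1,a_1}\cdots p_{\eta_\ell,a_\ell},\qquad N-1\geq a_1\geq\cdots\geq a_\ell\geq1,\qquad \sum_sa_s=k.$$
Fix such a monomial and put $n_s=a_s+1$. For $1\leq r\leq\ell$ we have $r\leq d$, so \eqref{GR} gives
$$n_1+\cdots+n_r\leq\min\{k+r,\,rN\}\leq\sum_j\min\{m_j,r\}.$$
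Choose subsets $J_1,\dots,J_\ell$ as in the Gale--Ryser theorem and put
$$\Phi=\Psi_{\eta_1,J_1}\cdots\Psi_{\eta_\ell,J_\ell}.$$
This function is invariant. At most $m_j$ of its factors involve $u_j$, and $\lambda_j-m_j\kappa$ is dominant. Hence
$$\Phi\in A_{m_1\kappa}\otimes\cdots\otimes A_{m_N\kappa}\subset\bV^*.$$
By Section~\ref{s33}, $\Phi^\flat=p+(\text{terms of degree}>k)$. The lemma of Section~\ref{s31} shows that $\iota_k$ is injective, and the proposition of Section~\ref{s23} completes the proof.
\end{proof}

We also check the estimate stated after \eqref{GR}. Let $m=\min_jm_j$ and $d\leq Nm/2$. If $r\leq m$, the right hand side of \eqref{GR} is $rN$. If $m<r\leq d$, it is at least $Nm\geq2d\geq d+r$. So $D(\bmm)\geq\lfloor Nm/2\rfloor$. If all $m_j$ equal $m$ and $d>Nm/2$, then \eqref{GR} fails for $r=d$.

\section{Arbitrary supports and truncated Weyl modules}\label{s4}

\subsection{}\label{s41}
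We return to an arbitrary tuple $\bl$ and compare $\bV$ with a tensor product of parabolic Verma modules.

\begin{proof}[Proof of Theorem B]
Let $M_j$ be the module induced from the character $\lambda_j$ of the parabolic subalgebra that stabilizes $\C v_{\lambda_j}$. Let $\bM=M_1\otimes\cdots\otimes M_N$, with $\lie g[t]$ acting through the points $z_j$, and let $\tilde v$ be the tensor product of the highest weight vectors.

By the Chinese remainder theorem, $\bM=\bU(\lie n^-[t])\tilde v$. The elements $f_\alpha\otimes t^bP_\alpha(t)$ kill $\tilde v$. Hence $\bM$ is spanned by the ordered monomials in the elements $f_\alpha\otimes t^a$, $0\leq a<N_\alpha$, applied to $\tilde v$. These vectors form a basis, because
$$\ch\bM=e^\sigma\prod_{\alpha\in R^+}(1-e^{-\alpha})^{-N_\alpha}.$$
Placing the elements with $a=0$ on the left, we see that $\bM$ is free over $\bU(\lie u)$ and that
$$\dim(\bM_{\lie u})_{\sigma-\beta}=\dim\Sym(\lie m)_{-\beta}\qquad\text{for all }\beta .$$
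The same spanning argument, with symmetrized monomials, shows that $b\mapsto\sym(b)\tilde v$ maps $\Sym(\lie m)$ onto $\bM_{\lie u}$. So this map is bijective.

The kernel of $M_j\to V(\lambda_j)$ is generated over $\bU(\lie n^-)$ by the vectors obtained by applying $f_{\alpha_i}^{\lambda_j(\alpha_i^\vee)+1}$, $i\in\supp\lambda_j$, to the highest weight vector. By hypothesis, every weight $\sigma-\beta$ of the kernel of $\bM\to\bV$ therefore has some $\alpha_i$ occurring in $\beta$ with coefficient greater than $d\theta_i$. On the other hand, a monomial of degree at most $d$ in $\Sym(\lie m)$ has at most $d$ factors, so its weight $-\beta$ satisfies $\beta\leq d\theta$. In these weights $\bM_{\lie u}\to\bV_{\lie u}$ is an isomorphism. Consequently
$$\bigoplus_{k\leq d}\Sym(\lie m)[k]\longrightarrow\bV_{\lie u},\qquad b\longmapsto\sym(b)v,$$
is injective.

Now let $k\leq d$ and suppose that $\iota_k(b\otimes1)=0$. Then $\sym(b)v\in F_{k-1}+\lie uF_k$. By \eqref{span} there is $b'\in\bigoplus_{s<k}\Sym(\lie m)[s]$ with $\sym(b-b')v\in\lie u\bV$. Hence $b=b'$, and so $b=0$. We conclude by the proposition of Section~\ref{s23}.
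\end{proof}

\subsection{}\label{appl}
We collect the consequences for the conjectures of Chari, Fourier and Sagaki. Let $r_{\alpha,s}(\bl)$ be the sum of the $s$ smallest numbers among $\lambda_1(\alpha^\vee),\dots,\lambda_N(\alpha^\vee)$. For $N$--tuples with the same sum, $\bl\preceq\bmu$ means that $r_{\alpha,s}(\bl)\leq r_{\alpha,s}(\bmu)$ for all $\alpha\in R^+$ and all $s$ \cite{CFS}. A greatest element for this order satisfies
\begin{equation}\label{bal}
\lambda_j(\alpha_i^\vee)\geq\lfloor\sigma(\alpha_i^\vee)/N\rfloor\qquad\text{for all }i,j,
\end{equation}
because some tuple with sum $\sigma$ does.

\begin{cor}\mbox{}
\begin{enumerate}
\item Let $m=\min_{i\in S}\lfloor\sigma(\alpha_i^\vee)/(cN)\rfloor$ and assume $m\geq1$. If $\bl$ satisfies \eqref{bal}, then $W(\sigma,N)\to V_{\bz}(\bl)$ is an isomorphism in all degrees $k\leq Nm/2$, for every $\bz$.
\item Let $\lambda\neq0$ be dominant with support $S$, and let $m=\min_{i\in S}\lfloor\lambda(\alpha_i^\vee)/c\rfloor$. For $k\leq Nm/2$ the degree $k$ components of $V(\lambda)^{*N}$ and $W(N\lambda,N)$ are isomorphic, and their multiplicities are given by \eqref{graded}.
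\item Suppose that $\bl\preceq\bmu$ and that $\bmu$ satisfies the hypothesis of Theorem B for $d$, or that of Theorem A with $D(\bmm)\geq d$. Then, for all parameters $\bz$ and $\bz'$ and modulo the components of degree greater than $d$, there is a surjection of graded $\lie g[t]$--modules $V_{\bz'}(\bmu)\to V_{\bz}(\bl)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (2) all weights have support $S$ and $m_j\geq m$, so Theorem A applies with $D(\bmm)\geq\lfloor Nm/2\rfloor$. In (3), the equality $r_{\alpha,s}(\bmu)=0$ implies $r_{\alpha,s}(\bl)=0$. Thus $N_\alpha(\bl)\leq N_\alpha(\bmu)$ for every $\alpha$, and we obtain surjections $W(\bmu)\to W(\bl)\to V_{\bz}(\bl)$. Up to degree $d$ the first of these modules is $V_{\bz'}(\bmu)$.
\end{proof}

\begin{example}
Let all $\lambda_j$ be regular and let $k\leq D(\bmm)$. By \eqref{graded}, the multiplicity of $V(\nu)$ in degree $k$ is the number of multisets of pairs $(\alpha,a)\in R^+\times\{1,\dots,N-1\}$ with
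$$\sum\alpha=\sigma-\nu,\qquad\sum a=k.$$
This applies, for instance, to the $N$--fold fusion product of $V(\rho)$ in type $\tt E_8$ whenever $2k\leq N$.
\end{example}

\subsection{}\label{sharp}
We finish by showing that the range in Theorem A is the exact range in which $\iota_k$ is injective for multiples of $\rho_S=\sum_{i\in S}\omega_i$. The relation used in the proof is the familiar one for $\lie{sl}_2$; see \cite{CV,FF}.

\begin{prop}
Assume that $c=1$ and that $\lambda_j=m_j\rho_S$ with $m_j\geq1$. Then $\iota_k$ is not injective for $k=D(\bmm)+1$. If there is another tuple $\bmm'$ of $N$ positive integers with the same sum and with $D(\bmm')>D(\bmm)$, then $\pi$ is not injective in degree $D(\bmm)+1$.
\end{prop}

\begin{proof}
Write $D=D(\bmm)$. Since \eqref{GR} fails for $d=D+1$, there is $r$ with $1\leq r\leq D+1$ such that
$$\min\{D+1+r,\,rN\}>n:=\sum_j\min\{m_j,r\}.$$
Put $k=\min\{D+1,\,r(N-1)\}$. Then $r\leq k\leq r(N-1)$ and $k+r>n$.

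Choose $i\in S$, and write $f=f_{\alpha_i}$ and $f_a=f\otimes t^a$. The series $f(\zeta)=\sum_{a\geq0}f_a\zeta^{-a-1}$ acts on $\bV$ as $\sum_jf^{(j)}/(\zeta-z_j)$. Since $f^{m_j+1}v_{\lambda_j}=0$, the expression
$$\prod_j(\zeta-z_j)^{\min\{m_j,r\}}\,f(\zeta)^rv$$
is a polynomial in $\zeta$. Its coefficient of the negative power $\zeta^{n-k-r}$ is therefore zero. Passing to the associated graded module gives
$$\sum_{a_1+\cdots+a_r=k}f_{a_1}\cdots f_{a_r}\,\bar v=0 .$$
The $f_a$ commute, $f_0$ lies in $\lie u$, and $f_a\bar v=0$ for $a\geq N$. So the partial sum over $1\leq a_1,\dots,a_r\leq N-1$ lies in the kernel of $\iota_k$. It is a non--zero element of $\Sym(\lie m)[k]$, because $r\leq k\leq r(N-1)$. By the proof of Theorem A, this forces $k=D+1$.

For the second assertion, apply Theorem A to the tuple $(m_j'\rho_S)_j$, which has the same truncated Weyl module $W(\sigma,N)$. It shows that the $\lie u$--coinvariants of $W(\sigma,N)[D+1]$ have dimension $\dim\Sym(\lie m)[D+1]$. By the first assertion, those of $V_{\bz}(\bl)[D+1]$ have smaller dimension.
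\end{proof}

For $N=2$ one has $D(\bmm)=\min\{m_1,m_2\}$, so the second assertion applies whenever $|m_1-m_2|\geq2$. For equal weights the proposition does not exclude that $\pi$ is an isomorphism in higher degrees. We leave that question open.

\begin{thebibliography}{99}

\bibitem{AK} E. Ardonne and R. Kedem, \emph{Fusion products of Kirillov--Reshetikhin modules and fermionic multiplicity formulas}, J. Algebra 308 (2007), 270--294.

\bibitem{BK} L. Barth and D. Kus, \emph{Graded decompositions of fusion products in rank two}, Kyoto J. Math. 62 (2022).

\bibitem{CFS} V. Chari, G. Fourier and D. Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory 8 (2014), 933--961.

\bibitem{CL} V. Chari and S. Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006), 928--960.

\bibitem{CV} V. Chari and R. Venkatesh, \emph{Demazure modules, fusion products and $Q$--systems}, Comm. Math. Phys. 333 (2015), 799--830.

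\bibitem{Du} I. Dumanski, \emph{A geometric approach to Feigin--Loktev fusion product and cluster relations in coherent Satake category}, Int. Math. Res. Not. (2024).

\bibitem{Fei} J. Fei, \emph{Tensor product multiplicity for affine Lie algebras via Laurent phenomenon algebras}, arXiv:2612.40444.

\bibitem{FF} B. Feigin and E. Feigin, \emph{$q$--characters of the tensor products in $\mathfrak{sl}_2$--case}, Mosc. Math. J. 2 (2002), 567--588.

\bibitem{FL} B. Feigin and S. Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, vol. 194 (1999), 61--79.

\bibitem{Fo} G. Fourier, \emph{The dual fusion algebra: algebraic properties and Schur positivity}, arXiv:2612.37094.

\bibitem{FoL} G. Fourier and P. Littelmann, \emph{Weyl modules, Demazure modules, KR--modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007), 566--593.

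\bibitem{FMM} G. Fourier, V. Martins and A. Moura, \emph{On truncated Weyl modules}, Comm. Algebra 47 (2019).

\bibitem{Ga} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math. 7 (1957), 1073--1082.

\bibitem{Ha} C. Hague, \emph{The induced PBW filtration, Frobenius splitting of double flag varieties, and Wahl's conjecture}, arXiv:1309.0468.

\bibitem{KM} A. Khoroshkin and I. Makedonskyi, \emph{On fusion product and $N!/k$--conjecture}, arXiv:2610.07461.

\bibitem{Ku} S. Kumar, \emph{Proof of Wahl's conjecture on surjectivity of the Gaussian map for flag varieties}, Amer. J. Math. 114 (1992), 1201--1220.

\bibitem{KL} D. Kus and P. Littelmann, \emph{Fusion products and toroidal algebras}, Pacific J. Math. 278 (2015), 427--445; arXiv:1411.5272.

\bibitem{Na} K. Naoi, \emph{Tensor products of Kirillov--Reshetikhin modules and fusion products}, Int. Math. Res. Not. (2017).

\bibitem{Ry} H. J. Ryser, \emph{Combinatorial properties of matrices of zeros and ones}, Canad. J. Math. 9 (1957), 371--377.

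\bibitem{Sp} D. Speyer, \emph{L--log--concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, preprint, 2026.

\bibitem{Wa} J. Wahl, \emph{Gaussian maps and tensor products of irreducible representations}, Manuscripta Math. 73 (1991), 229--259.

\end{thebibliography}

\end{document}
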